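\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{High order regularity of conservation laws with arbitrary smooth flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the entropy solution of $u_t+f(u)_x=0$ on the line, with a compactly supported datum of bounded variation. DeVore and Lucier showed in 1990 that, if $f$ is uniformly convex, the Besov space $B^\alpha_{\sigma,\sigma}$ with $\sigma=1/(1+\alpha)$ is preserved for every $\alpha>0$, in spite of the shocks. We prove this for every smooth flux, with no condition on the number or the order of its inflection points. In particular, the solution can be approximated in $L^1$ by piecewise polynomials with free knots at the same algebraic rate as the datum.
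\end{abstract}

\section{Introduction}
Given a smooth flux $f:\R\to\R$ and a compactly supported function $u_0$ of bounded variation, let $u$ be the entropy solution of
\begin{equation}\label{eqCL}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Fix $T>0$ and a compact interval $I$ containing the support of $u(\cdot,t)$ for $0\le t\le T$. Since shocks appear, $u(\cdot,T)$ has in general no more than one derivative in $L^1$. Higher smoothness has to be measured in $L^\sigma$ with $\sigma<1$, in the Besov spaces $B^\alpha_{\sigma,\sigma}(I)$ with $\sigma=1/(1+\alpha)$. These spaces contain step functions for every $\alpha$, and they describe the rate of approximation in $L^1$ by piecewise polynomials with free knots (see Section \ref{secSpaces}).

When $f$ is convex, the value of $u$ at a point of continuity comes from the datum along a straight line. This fails already for $f(u)=u^3$. A shock joining $b$ to $-b/2$ travels at the characteristic speed $f'(-b/2)$, so it can absorb characteristics carrying the value $b$ and emit new ones carrying $-b/2$. These can be reflected again by the next shock, and so on, with no bound on the number of reflections. The resulting profiles involve terms like $|u|^{1/3}\log^k|u|$, which are not algebraic. For a general smooth flux, shocks can also split, and the inflection points can be flat or accumulate.

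For convex fluxes, Lucier \cite{Lucier} found that $BV\cap B^\alpha_{\sigma,\sigma}$ is preserved when $\alpha<2$. In \cite{DL90}, DeVore and Lucier proved this for every $\alpha>0$ and every sufficiently smooth, uniformly convex flux. In \cite{DL96} they showed that no other Besov space of order greater than one is invariant. A counterpart for the Hausdorff distance, again for convex fluxes, is due to Campos Pinto, Cohen and Petrushev \cite{CCP}.

Without convexity, Dafermos \cite{Daf85} proved that generic smooth data give piecewise smooth solutions when there is one inflection point. The estimates of Cheng \cite{Cheng} and Marconi \cite{Marconi} control the variation of $f'(u)$, or a generalized variation of $u$, under nondegeneracy assumptions on $f$. They do not go beyond the first order. For the pointwise structure of solutions with a general flux, see \cite{BY} and \cite{BMa}. To our knowledge, it has remained open whether the theorem of DeVore and Lucier holds without convexity, even for the cubic flux. We show that smoothness of the flux is enough.

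\begin{theorem}\label{theoBesov}
Let $f\in C^\infty(\R)$, $\alpha>0$ and $\sigma=1/(1+\alpha)$. Then
$$\norm{u(\cdot,T)}_{B^\alpha_{\sigma,\sigma}(I)}\le C\left(1+\norm{u_0}_{B^\alpha_{\sigma,\sigma}(I)}\right),$$
where $C$ depends only on $\alpha$, $f$, $T$, $I$ and the total variation of $u_0$.
\end{theorem}

This is the case $q=\sigma$ of a statement about rates of approximation. Fix a degree $m$. Let $E_N(g)$ be the distance in $L^1(I)$ from $g$ to the piecewise polynomials of degree at most $m$ with at most $N$ pieces, and put
$$\norm{g}_{\mathcal A^\alpha_q}=\norm{g}_{L^1(I)}+\norm{\{2^{j\alpha}E_{2^j}(g)\}_{j\ge0}}_{\ell^q}.$$

\begin{theorem}\label{theoRates}
Let $0<\alpha<m+1$ and $0<q\le\infty$. Let $r>3(1+\alpha)$ be an integer, let $D=r(2r+1)$ and let $f\in C^{D+1}(\R)$. Then
$$\norm{u(\cdot,T)}_{\mathcal A^\alpha_q}\le C\left(1+\norm{u_0}_{\mathcal A^\alpha_q}\right),$$
where $C$ depends only on $\alpha$, $q$, $m$, $r$, $f$, $T$, $I$ and the total variation of $u_0$.
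\end{theorem}

Thus $E_N(u_0)=O(N^{-\alpha})$ implies $E_N(u(\cdot,T))=O(N^{-\alpha})$. If the flux is smooth, then every smooth or piecewise smooth datum, generic or not, gives a solution in all the spaces $B^\alpha_{\sigma,\sigma}$.

As in \cite{DL90}, we replace the flux and the datum by piecewise polynomials, and we conclude with a telescoping series and an inverse inequality for algebraic functions. The new work lies in between. In terms of the Legendre transform of a primitive of $u$, each reflection amounts to solving a linear differential equation of first order. This explains the gain of one derivative per reflection found in \cite{Daf85}, and it lets us forget all but the last $r$ reflections. We show that these divide the solution into a number of pieces proportional to that of the datum. Finally, the cost of approximating the pieces by algebraic functions is charged to the errors of local polynomial approximation of $u_0$ at coarser scales. This last step is what avoids a loss in $\alpha$.

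Section \ref{secPrelim} collects the notation, the facts about approximation spaces, and some properties of the tangent lines of a piecewise polynomial. Section \ref{secSolution} contains the proof of the theorems. In Subsection \ref{secMain} we state the main estimate and reduce it to three claims. The first one, on the structure of the solution, is proved in Subsections \ref{secTracking} and \ref{secReflected}. The second one, on the size of the reflecting shocks, is proved in Subsection \ref{secSize}, and the third one, on algebraic approximation, in Subsection \ref{secChains}. The theorems are deduced in Subsection \ref{secEnd}. The inverse inequality is left to the appendix.

\section{Preliminaries}\label{secPrelim}
\subsection{Notation and standard facts}
{\bf On constants:} The numbers $m$, $r$ and $D$ are as in Theorem \ref{theoRates}, and $\sigma=1/(1+\alpha)$. The letter $C$ and the symbols $O(\cdot)$, $\lesssim$ and $\approx$ refer to constants with the dependence allowed in that theorem.

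{\bf On intervals and polynomials:} We write $[a,b]$ for the interval with endpoints $a$ and $b$, in either order. The length of an interval $Q$ is $|Q|$, and $\lambda Q$ is its concentric dilate. The polynomials of degree at most $s$ form the space $\Pol^s$. A function is \emph{within $\eps$} of another if their uniform distance is at most $\eps$.

{\bf On the potential:} The function $v(x,t)=\int_{-\infty}^x u(y,t)\,dy-tf(0)$ is the viscosity solution of $v_t+f(v_x)=0$ (see \cite{KR}). If $\widetilde v$ corresponds to another Lipschitz flux $\widetilde f$ and another datum, the comparison principle gives
\begin{equation}\label{eqStability}
\norm{v(\cdot,t)-\widetilde v(\cdot,t)}_\infty\le \norm{v(\cdot,0)-\widetilde v(\cdot,0)}_\infty+t\,\|f-\widetilde f\|_\infty ,
\end{equation}
the last norm being taken on an interval containing the values of both data.

{\bf On semialgebraic functions:} A continuous function on a bounded interval is \emph{tame} if its graph is a Boolean combination of sets defined by polynomial inequalities, whose number and degrees are bounded in terms of $m$ and $r$. The coefficients are unrestricted, and the bound will be enlarged finitely many times. By the Tarski--Seidenberg theorem, tameness is preserved by arithmetic operations, composition, inversion and maximization over a parameter. The domain of a tame function can be cut into $O(1)$ intervals on which it is smooth and any fixed number of its derivatives have constant sign (see \cite[Chapter 2]{BCR}).

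\begin{lemma}\label{lemInverse}
Let $g$ be tame with $|g|\le1$, and let $s\ge0$ be an integer. Then $\norm{g'}_{L^1}\le C$. For $0<\eta\le1$, the domain of $g$ can be cut into at most $C_s\eta^{-1/(s+2)}$ intervals $J$ with $\dist_{L^1(J)}(g',\Pol^s)\le\eta$.
\end{lemma}

The proof is in the appendix.

\subsection{Approximation spaces}\label{secSpaces}
Besov spaces are defined by moduli of smoothness. We use two results of Petrushev \cite{Pet} and of DeVore and Popov \cite{DP}: if $0<\alpha<\beta<m+1$, $\tau=1/(1+\beta)$ and $0<q\le\infty$, then
\begin{equation}\label{eqInterpolation}
\mathcal A^\beta_\tau=B^\beta_{\tau,\tau}(I)\qquad\mbox{and}\qquad \mathcal A^\alpha_q=\big(L^1(I),B^\beta_{\tau,\tau}(I)\big)_{\alpha/\beta,q},
\end{equation}
with equivalent quasinorms.

\begin{definition}
For $g\in L^1(I)$ and $\delta>0$, let $n(g,\delta)$ be the least number of intervals $J$ in a partition of $I$ such that $\dist_{L^1(J)}(g,\Pol^m)\le\delta$ for each $J$.
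\end{definition}

Refining a partition until $\int_J|g_1-g_2|\le\delta$ on each interval, we get
\begin{equation}\label{eqPerturb}
n(g_1,2\delta)\le n(g_2,\delta)+\delta^{-1}\norm{g_1-g_2}_{L^1}.
\end{equation}
Hence $e_N=\inf\{\delta:n(g,\delta)\le N\}$ satisfies $e_{2N}\le 2E_N(g)/N$, and the Lorentz quasinorm of $\{e_N\}$ in $\ell^{\sigma,q}$ is at most $C\norm{g}_{\mathcal A^\alpha_q}$. Recall that
\begin{equation}\label{eqLorentz}
\norm{\lambda}^\sigma_{\ell^{\sigma,q}}\approx\norm{\big\{2^{-j\sigma}\#\{i:|\lambda_i|\ge2^{-j}\}\big\}_{j\in\Z}}_{\ell^{q/\sigma}}.
\end{equation}
Since $n(g,\delta)\le1+\#\{N:e_N\ge\delta\}$, it follows that
\begin{equation}\label{eqCounting}
\norm{\{2^{-j\sigma}n(g,2^{-j})\}_{j\ge0}}_{\ell^{q/\sigma}}\lesssim 1+\norm{g}^\sigma_{\mathcal A^\alpha_q}.
\end{equation}

Let $\mathbf R_Jg\in\Pol^m$ be the polynomial with the same moments as $g$ on $J$ up to order $m$. It satisfies
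$$\norm{\mathbf R_Jg}_{L^\infty(J)}\lesssim |J|^{-1}\norm{g}_{L^1(J)},\qquad \norm{g-\mathbf R_Jg}_{L^1(J)}\lesssim\dist_{L^1(J)}(g,\Pol^m)$$
(see \cite{Dor} and \cite[Section 2.2]{Prats}). As $\mathbf R_J$ reproduces constants, both $\norm{g-\mathbf R_Jg}_{L^\infty(J)}$ and the variation of $\mathbf R_Jg$ in $J$ are at most $C$ times the variation of $g$ in $J$.

\subsection{The tangent maps}\label{secTangent}
In this subsection $f$ is a $C^2$ function on a compact interval with $O(M)$ \emph{knots}, the endpoints included. Between consecutive knots it is a polynomial of degree at least $2$ and at most $D$. We write
$$\nu(Q)=|Q|^2\max_Q|f''|.$$
If $f''(c)\ne0$, let $\psi^+(c)$ be the first point to the right of $c$, if there is one, where the tangent line at $c$ meets the graph again. Define $\psi^-(c)$ likewise on the left. Then $f''$ vanishes somewhere between $c$ and $\psi^\pm(c)$.

On an interval where $f''\ne0$, the tangent lines are ordered on each side of that interval. So each map $\psi=\psi^\pm$ is defined on a subinterval and is strictly decreasing there. We say that $\psi$ is \emph{regular} on an open interval $U$ if it is defined and smooth on $U$, and neither $U$ nor $\psi(U)$ contains a knot. In that case $\psi$ is tame on $U$. Differentiating $f(\psi)=f(c)+(\psi-c)f'(c)$ gives
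\begin{equation}\label{eqPsi}
\big(f'(\psi)-f'(c)\big)\psi'=(\psi-c)f''(c).
\end{equation}
In particular $\psi'<0$ and the intersection is transversal. The domain of $\psi$ consists of $O(M^2)$ points and intervals of regularity. Only $O(1)$ of them are needed if $c$ and $\psi(c)$ stay between two given consecutive knots.

Now fix one polynomial piece $p$ of $f$, and compute $\nu$ and $\psi^\pm$ with $p$. Let $Z$ be the set of real zeros of $p''$. The \emph{Whitney intervals} of $p$ are the maximal closed dyadic intervals $W$ with $\dist(W,Z)\ge|W|$. There are none if $Z$ is empty. Otherwise they cover $\R\setminus Z$, and each has two neighbors of comparable length. The \emph{special intervals} are the middle thirds of the intervals joining two distinct points of $Z$. There are $O(1)$ of them.

\begin{lemma}\label{lemPoly}
\begin{enumerate}[(a)]
\item We have $\nu(Q)\approx\dist_{L^\infty(Q)}(p,\Pol^1)$ and $\nu(\lambda Q)\le C_\lambda\nu(Q)$.
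\item For each $a>0$, there are $O(1)$ Whitney intervals with $a\le\nu(W)\le2a$.
\item If $b=\psi^\pm(c)$, then either $\dist(c,Z)\approx|b-c|$, or the interior of $[c,b]$ contains a special interval of length comparable to $|b-c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the equivalence of norms in finite dimension. For (b), let $\theta\in Z$ be closest to $W$. Then $\nu(W)\approx\nu([\theta-|W|,\theta+|W|])$, and the latter is multiplied by at least $4$ when $|W|$ is doubled. Each choice of $\theta$ and $|W|$ allows $O(1)$ intervals.

For (c), suppose that $d=b-c>0$. Let $g$ be the difference between $p$ and its tangent at $c$, with the sign that makes $g\ge0$ on $[c,b]$. On this interval $\max g'\ge d^{-1}\max g\gtrsim d\max|g''|$. Since $g'(c)=0$ and $g'(b)\le0$, the maximum of $g'$ is attained at an interior point $\theta\in Z$, and $\theta-c\ge\kappa d$ for some $\kappa=\kappa(D)>0$. If some $\theta'\in Z$ has $|\theta'-c|<\kappa d/4$, take the middle third of $[\theta',\theta]$. Otherwise $\kappa d/4\le\dist(c,Z)\le d$.
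\end{proof}

\section{The entropy solution}\label{secSolution}
\subsection{The main estimate}\label{secMain}

\begin{theorem}\label{theoMain}
For $0<\eps\le1$, there is a partition of $I$ into at most
\begin{equation}\label{eqMain}
C\eps^{-3/r}+C\sum_{k\ge0:\ 2^k\eps\le1}2^{2k/r}\,n(u_0,2^k\eps)
\end{equation}
intervals, on each of which $v(\cdot,T)$ is within $C\eps$ of a tame function.
\end{theorem}

We first simplify the datum and the flux. Take an optimal partition for $n(u_0,\eps)$. Put $\phi=\mathbf R_Ju_0$ on each of its intervals $J$, and $\phi=0$ outside $I$. The variation of $\phi$ is $O(1)$. The primitives of $\phi$ and $u_0$ agree at the endpoints of each $J$, so they differ by $O(\eps)$. Let
$$M=\lceil\eps^{-1/D}\rceil,\qquad S(\delta)=M+n(\phi,\delta).$$
By \eqref{eqPerturb},
\begin{equation}\label{eqS}
S(2^{k+1}\eps)\le M+n(u_0,2^k\eps)+C2^{-k}n(u_0,\eps).
\end{equation}

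We include in the graph of $\phi$ the vertical segments at its jumps. By the coarea formula, some translate of $M^{-1}\Z$ is a set of levels which this graph meets at $O(M)$ points in total. Take a spline of degree $D$ with these knots, on a compact interval containing the values of $u_0$ and $\phi$ in its interior, which is within $C\eps$ of $f$ and has $C^2$ norm $O(1)$. After adding a small multiple of $c^2$, none of its pieces is affine. By \eqref{eqStability}, it suffices to approximate the potential for this flux and the datum $\phi$. \emph{Until the end of Subsection \ref{secChains}, $f$ and $v$ denote the new flux and the new potential.}

Apart from its horizontal parts, the graph of $\phi$ consists of
$$N\lesssim M+n(u_0,\eps)$$
\emph{arcs} $x=y(c)$ with the following properties. The level $c$ ranges over an interval with no knot and no zero of $f''$ in its interior. The function $y$ is constant or is the inverse of a polynomial in $\Pol^m$. The quotient $y'/f''$ is constant or strictly monotone.

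A function $\Xi$ on an interval is \emph{elementary} if $\Xi(P(y))=R(y)$, where $P$ and $R$ are polynomials of bounded degree and $P$ maps an interval bijectively onto the domain of $\Xi$. Polynomials of bounded degree are elementary, and so are the primitives of the functions $y(c)$ above. Elementary functions are tame.

\begin{definition}
Given $\psi_0,\dots,\psi_{k-1}\in\{\psi^+,\psi^-\}$, put $c_0=c$ and $c_{j+1}=\psi_j(c_j)$. An open interval $U$ is \emph{admissible} if $\psi_j$ is regular on $c_j(U)$ for every $j<k$. A \emph{chain} of length $k$ on such an interval consists of Lipschitz functions $\Xi_j$ on $c_j(U)$, $0\le j\le k$, and measurable functions $T\ge t_0\ge\dots\ge t_{k-1}\ge0$ on $U$ such that, almost everywhere and for $j<k$,
\begin{align}
\Xi_j(c_j)+(c_{j+1}-c_j)\,\Xi_j'(c_j)&=\Xi_{j+1}(c_{j+1}),\label{eqChain1}\\
\Xi_j'(c_j)+t_jf'(c_j)&=\Xi_{j+1}'(c_{j+1})+t_jf'(c_{j+1}).\label{eqChain2}
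\end{align}
The chain is \emph{complete} if $k=r$ or $\Xi_k$ is elementary. Its \emph{size} is the essential supremum of $\max_{j<k}t_j\,\nu([c_j,c_{j+1}])$, or zero if $k=0$.
\end{definition}

Here $t_j$ is the time at which a characteristic with value $c_{j+1}$ is reflected into one with value $c_j$. By \eqref{eqChain1}, $\Xi_j'$ is locally Lipschitz for $j<k$. Differentiating \eqref{eqChain1} and using \eqref{eqChain2} and \eqref{eqPsi}, we find that
\begin{equation}\label{eqSecond}
\Xi_j''(c_j)=-t_jf''(c_j)\qquad\mbox{almost everywhere, for }j<k.
\end{equation}

\begin{claim}\label{claimStructure}
There are a partition of $\R$ into $O(N+1)$ intervals $I_l$, compact intervals $K_l$ and Lipschitz functions $\Xi^l$ on $K_l$ such that, for each $l$,
\begin{equation}\label{eqLegendre}
v(x,T)=\max_{c\in K_l}\big(cx-Tf(c)-\Xi^l(c)\big)\qquad\mbox{on }I_l,
\end{equation}
or the same holds with a minimum. The intervals $K_l$ can be cut into a total of $O(N)$ \emph{blocks}, with no knots in their interiors. Each block comes with maps $\psi_0,\dots,\psi_{k-1}$, $0\le k\le r$, and is covered by admissible intervals except for finitely many points. On each admissible interval contained in the block there is a complete chain with $\Xi_0=\Xi^l$.
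\end{claim}

\begin{claim}\label{claimSize}
In Claim \ref{claimStructure} one can single out all but $O(M)$ indices $l$, called \emph{plain}, so that the following holds. For plain $l$, the interval $K_l$ and all the values $c_j$ of its chains lie between two consecutive knots. Let $\delta_l$ be the supremum of $\eps$, of the sizes of these chains, and of the numbers $T\nu(W)$, where $W$ ranges over the Whitney intervals of that polynomial piece contained in the interior of $K_l$. Then, for $\delta>\eps$,
\begin{equation}\label{eqSize}
\#\{l\mbox{ plain}:\delta_l\ge\delta\}\le C\sum_{k\ge0:\ 2^k\delta\le C}S(2^k\delta/C).
\end{equation}
\end{claim}

\begin{claim}\label{claimChains}
Each $K_l$ has a partition such that $\Xi^l$ is within $C\eps$ of a tame function on the intersection of any of its intervals with any block. The partition has at most $C(\delta_l/\eps)^{2/r}$ intervals if $l$ is plain, and at most $CM^{2r}\eps^{-2/r}$ otherwise.
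\end{claim}

\begin{proof}[Proof of Theorem \ref{theoMain}]
The common refinement of the blocks and of the partitions in Claim \ref{claimChains} has at most
$$C\Big(N+M^{2r+1}\eps^{-2/r}+\sum_{l\text{ plain}}(\delta_l/\eps)^{2/r}\Big)$$
intervals. By \eqref{eqSize}, the last sum is at most
$$C(N+1)+C\sum_{k\ge0:\ 2^k\eps\le C}2^{2k/r}S(2^{k+1}\eps).$$
Now $M^{2r+1}\lesssim\eps^{-1/r}$, and $n(u_0,\delta)\lesssim1$ for $\delta\ge1$. By \eqref{eqS}, the total is bounded by \eqref{eqMain}.

The smallest extremizer in \eqref{eqLegendre} is a monotone function of $x$. So the points $x\in I_l$ for which it belongs to a given interval $U$ of the refinement form an interval. There we may replace $K_l$ by $\overline U$. Replacing also $\Xi^l$ by its tame approximation changes the extremum by $O(\eps)$ and gives a tame function of $x$.
\end{proof}

\subsection{Front tracking}\label{secTracking}
We use the polygonal scheme of Dafermos \cite{Daf72}, and we label its waves as in Bianchini and Modena \cite{BMo}. Let $h>0$ be small, and let $f_h$ be the piecewise affine interpolant of $f$ on $h\Z$. No constant will depend on $h$.

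Follow the graph of $\phi$ from left to right. Each time it reaches a level of $h\Z$ different from the last one visited, create a \emph{wave}, and number the waves in this order. The \emph{cell} of the wave $i$ is the closed interval between the two levels. The wave is increasing or decreasing, and its \emph{own speed} $s_i$ is the slope of $f_h$ on its cell. Its \emph{trace} is the part of the graph covered since the last visit to the previous level. If the trace lies in an arc, the initial position $y_i$ is the mean of $y(c)$ over the cell. Otherwise $y_i$ is the abscissa of any point of the trace. Then $y_i\le y_{i+1}$, and the step function with these jumps is within $2h$ of $\phi$.

At time zero each wave forms a \emph{front} by itself. A front moves at the mean of the own speeds of its waves. Two adjacent fronts interact when they are at the same point and the left one is strictly faster. Simultaneous interactions are performed one at a time.
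\begin{itemize}
\item Fronts of the same sign \emph{merge} into one front.
\item Fronts of opposite signs \emph{collide}. Their waves are cancelled in pairs with the same cell, innermost first, until one front is exhausted. The other front is the \emph{host}. What remains of it is divided into fronts according to the maximal affine pieces of the convex envelope of $f_h$ on the remaining cells. For decreasing waves one takes the concave envelope.
\end{itemize}
There are finitely many interactions, and the result is an exact entropy solution $u_h$ for the flux $f_h$. By \eqref{eqStability}, its potential $v_h$ tends to $v$ uniformly for $0\le t\le T$.

On the cells of an increasing front, $f_h$ lies above the chord, and on those of a decreasing front it lies below. This has two consequences.
\begin{enumerate}
\item[(W1)] The leftmost wave of a front moves at most at its own speed, and the rightmost one moves at least at its own speed.
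\item[(W2)] Put $w_c=v_h-cx+f_h(c)t$. Along a wave whose cell contains $c$, the function $w_c$ is nondecreasing if the wave is increasing, and nonincreasing otherwise. It is constant while the wave is alone in its front, and while $c$ is one of the two states of the front.
\end{enumerate}
Indeed, the derivative of $w_c$ along a front is $f_h(c)$ minus the value of the chord at $c$.

A \emph{run} is a maximal set of consecutive living waves of the same sign. There are at most $N$ runs initially, and their number drops whenever one disappears. We call a wave \emph{exceptional} in any of the following cases:
\begin{itemize}
\item its trace is not in an arc, or it is the first or last wave with trace in a given arc;
\item it belongs to a pair whose cancellation makes a run disappear, or it is a living neighbor of that pair at that moment;
\item it is an end of a run at time $T$;
\item it is cancelled against a wave of one of the previous kinds.
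\end{itemize}
There are $O(N)$ exceptional waves. A \emph{segment} is a maximal interval of indices with no exceptional wave. There are $O(N)$ segments, and each lies in one arc. A segment is \emph{expansive} if the own speeds increase with the index along its arc, and \emph{compressive} if they decrease.
\begin{enumerate}
\item[(W3)] A front contained in an expansive segment is a single wave. Two consecutive waves of a compressive segment which share a front stay together as long as both live.
\item[(W4)] If a wave of a segment $A$ is cancelled, then all of $A$ is cancelled, in order from one end, against a segment $A^*$ with the same cells and of the opposite type. After the first of these cancellations, the next wave of $A$ to be cancelled is at all times an end of its run.
\end{enumerate}
Property (W3) follows from (W1), because the fronts leaving a collision have strictly increasing speeds. For (W4), note that a nonexceptional wave which is the right end of its run keeps its right neighbor until it is cancelled against it. Any other outcome would make it exceptional. The same holds on the left. Now let $i\in A$ be cancelled against $j>i$. The waves $i-1$ and $j+1$ are alive, for otherwise $i$ would be a left end or $j$ a right end. If $i-1\in A$, it becomes a right end, so it is cancelled against $j+1$. Induction, and symmetry between $i$ and $j$, give (W4).

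The \emph{terminal moment} of a wave is the one just before the collision that cancels it. For a survivor it is the time $T$, after all interactions. The position and time of the wave $i$ at that moment form its \emph{terminal point} $(x_i,\tau_i)$. A wave is \emph{free} while it is alone in its front.

Suppose that a wave $i$ of an expansive segment becomes free. This happens in a collision, with $i$ in the host. We say that $i$ is freed \emph{from the right} if the host is the left front. By symmetry we describe only this case, with an increasing host whose upper state drops from $b$ to $b'$.

Let $\ell_i$ be the affine function equal to $f_h$ on the cell of $i$. Let $\psi_h(i)$ be the first level above that cell where $f_h=\ell_i$. The cell is a maximal affine piece of the convex envelope after the collision but not before, so $b'<\psi_h(i)\le b$. Let $\pi(i)$ be the wave of the exhausted front whose cell $[c,c+h]$ satisfies $c<\psi_h(i)\le c+h$.
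\begin{enumerate}
\item[(W5)] The level $\psi_h(i)$ lies beyond all the cells of the segment $A$ of $i$. In particular, no wave of $A$ is freed from the right once the right end of its run belongs to $A$.
\item[(W6)] If $i<i'$ are freed in the same collision, then $\psi_h(i)\ge\psi_h(i')$.
\end{enumerate}
The first fact holds by strict convexity along the arc. The second holds because $\ell_i<\ell_{i'}$ above the cell of $i'$.

A wave of an expansive segment is \emph{born} if it is free at its terminal moment but was not always free. Its \emph{birth} is the last collision that frees it, and the corresponding $\pi(i)$ is its \emph{parent}. It is \emph{right-born} if that collision frees it from the right. For right-born waves we write $i\prec i'$ if $i$ is born in an earlier collision, or in the same one and $i<i'$. By (W6), the parent $\pi(i)$ is then cancelled no later than $\pi(i')$. Every statement about right-born waves has a mirror image for left-born ones.

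\begin{lemma}\label{lemOrder}
\begin{enumerate}[(a)]
\item Let $i<i'$ be in the same segment, with $i$ right-born and $i'$ free at its terminal moment. Then $i'$ is right-born and $i\prec i'$.
\item Let $B$ be a segment or a single exceptional wave. If $i\prec i'\prec i''$, $\pi(i),\pi(i'')\in B$ and $i<i'<\pi(i)$, then $\pi(i')\in B$.
\item There is no triple $i\prec i'\prec i''$ with $i$ and $i''$ in the same segment and $i'<i<i''<\pi(i')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Just before the birth of $i$, the wave $i'$ is alive by (W4) and (W5). Hence it is in the host, and it is born in that collision or later. Suppose that it is born later, from the left. Then $i$ is already dead, since otherwise it would be in the new host. By (W4) the left end of the run belongs to the segment, which contradicts (W5).

(b) The wave $i'$ survives the birth of $i$, so it is in that host. By (W4), its run is adjacent to $B$ from the cancellation of $\pi(i)$ to that of $\pi(i'')$. The wave $\pi(i')$ is cancelled in this period, at the right end of that run.

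(c) Here $i'$ is born in a later collision than $i$, and its host contains $i''$. Since $i$ is never again in a front with other waves, it must be dead. By (W4), the left end of the run of $i''$ then lies in the segment of $i''$, to the right of $i$. But $i'$ is in this run.
\end{proof}

\subsection{The reflected waves}\label{secReflected}
Let $L_i(t)=y_i+s_it$. An interval of waves inside a segment is \emph{centered} if they have a common terminal point, and \emph{straight} if $x_i=L_i(\tau_i)$ for each of them. It is a \emph{band} if they are all born from the same side, and their parents lie in one segment or coincide with one exceptional wave. By Lemma \ref{lemOrder}(a), $\pi$ is monotone on a band. The \emph{hull} of a band is the smallest interval of indices containing its parents.

\begin{lemma}\label{lemPartition}
There is a family $\G_0$ of $O(N)$ disjoint intervals of waves, each centered, straight, a band or a single exceptional wave, which covers the survivors and the parents of all the members of its bands. The hulls of two of its bands share at most one wave.
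\end{lemma}

\begin{proof}
We put each exceptional wave in $\G_0$, and then treat the segments.

\emph{Step 1: expansive segments.} If such a segment $A$ survives, then by (W3) it consists of at most two centered intervals and an interval $A^\circ$ of waves that are free at time $T$.

If $A$ is cancelled and contains no parent, we ignore it. Otherwise, consider the first collision that cancels a parent in $A$. We ignore the waves of $A$ cancelled earlier, and those cancelled in this collision form a centered interval. The host contains a wave being born, which cannot belong to the compressive segment $A^*$. So the host contains all the living waves of $A^*$, and they stay together by (W3). If a later collision cancels a wave of $A$ that is not free, then its front contains all the living waves of $A$, by (W3) and (W4). In that case the rest of $A$ is cancelled at once. So we again obtain at most two centered intervals and an interval $A^\circ$ of waves that are free at their terminal moments.

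By Lemma \ref{lemOrder}(a), $A^\circ$ consists of an interval of left-born waves, an interval of waves that were always free, and an interval of right-born waves. The middle one is straight. By Lemma \ref{lemOrder}(b), the right-born waves with parents in a given $B$ form an interval. These intervals and their mirror images are the bands of $\G_0$.

\emph{Step 2: the number of bands.} Discard the first and the last right-born band of each segment. It is enough to show that no two of the remaining right-born bands have their parents in the same $B$. Suppose that $G_1$ and $G_2$ do, with $G_1$ to the left. They lie in different segments. Take $i_1\in G_1$ and $i_2\in G_2$, and take $i$ and $i''$ in the bands preceding and following $G_2$ in its segment. Then $i\prec i_2\prec i''$ and $\pi(i),\pi(i'')\notin B$. Lemma \ref{lemOrder}(b) excludes both $i_1\prec i$ and $i''\prec i_1$. Thus $i\prec i_1\prec i''$, which contradicts Lemma \ref{lemOrder}(c).

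\emph{Step 3: the hulls.} Let $G_1$ and $G_2$ be any two bands with parents in $B$, with $G_1$ to the left. By (W4) they are born from the same side, say the right. It suffices to show that one of them entirely precedes the other for $\prec$. By Lemma \ref{lemOrder}(c), no wave of $G_1$ comes between two waves of $G_2$.

Suppose that $i\prec i'\prec i''$ with $i,i''\in G_1$ and $i'\in G_2$. Then $i''$ is born in a later collision than $i'$, so $B$ is a segment. The wave $i'$ is dead by then, for otherwise it would be in the host. It was cancelled at the right end of the run of $i''$, hence against a wave of $B$. So $i'\in B^*$ and $\pi(i')\in B$, which contradicts (W5).

\emph{Step 4: compressive segments.} Let $B$ be such a segment, and let $T_j$ be the time at which $L_j$ and $L_{j+1}$ meet. By the choice of the positions, $T_j$ is the mean of $-y'/f''$ with weight $H_j|f''|$, where $H_j$ is the hat function supported on the two cells. The quotient of two consecutive hat functions is monotone. Therefore $T_j$ is constant or strictly monotone in $j$.

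If $j,j+1\in B$ are alive and in different fronts at time $t$, then they have never shared a front, by (W3). By (W1), their positions lie between $L_j(t)$ on the left and $L_{j+1}(t)$ on the right. Hence $t\le T_j$. We will use the following observation.
\begin{enumerate}
\item[($*$)] Let $j,j'+1\in B$, and let $\{j+1,\dots,j'\}$ be a front at a time $t\le\min(T_j,T_{j'})$, whose waves have never shared a front with other waves. Then each of them is on its line $L_i$ at time $t$.
\end{enumerate}
This is clear for a single wave. Otherwise, the first merging among them took place at a time $T_i\le t$ with $j<i<j'$. By monotonicity, all these times are equal to $t$.

If $B$ survives, then ($*$) applies to each front at time $T$ that meets $B$ and contains neither of its ends. So $B$ consists of at most two centered intervals and a straight one.

Now let $B$ contain the hull of a right-born band with first wave $i$ and last wave $i''$. We claim that this hull also consists of at most two centered intervals and a straight one. This will finish the proof, since the overlaps of Step 3 can be removed by separating the end waves of each hull. The waves cancelled at the births of $i$ and $i''$ give the centered intervals. Assume that these births are different collisions. In the period between them, let $F$ be the rightmost front of the run of $i''$.

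First, $F$ takes no part in a collision at the left end of the run. Otherwise $F$ would be the whole run, so $i$ would be dead. By (W4), a wave of the band would then be cancelled while not free.

Second, $F$ always contains all the living waves of $B^*$. Indeed, they are all in the host at the birth of $i$. None of them is freed in that collision, by (W5) and (W6), because $\psi_h(i)$ lies in a cell of $B^*$. None is freed later in the period, by (W5) and the first point. So the rightmost one is never free, and (W3) applies. It follows that $F$ is the host of each intermediate collision, and that the exhausted front is contained in $B$.

Third, the speed of $F$ never decreases. A merging from the left increases it. A collision on the right removes cells whose mean own speed is less than the speed of $F$, and the new $F$ is the fastest outgoing front.

Consider an intermediate collision at time $t$, with exhausted front $\{j+1,\dots,j'\}$. Since $j'+1\in B$ is alive, $t\le T_{j'}$. The wave $j$ was cancelled in the previous collision, and it was always the rightmost wave of its front. By (W1), that collision took place on or to the right of $L_j$, and $F$ has moved faster than $s_j$ since then. The wave $j+1$ has always been leftmost in its front, so it is on or to the left of $L_{j+1}$. Hence $L_j(t)\le L_{j+1}(t)$, that is, $t\le T_j$. By ($*$), the waves cancelled in the intermediate collisions form a straight interval.
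\end{proof}

\begin{proof}[Proof of Claim \ref{claimStructure}]
Obtain $\G_{j+1}$ from $\G_0$ by cutting each band according to the member of $\G_j$ that contains the parent. Each cut can be charged to a gap between consecutive indices which lies inside the hull and follows a member of $\G_j$. Two hulls have no common gap, so $\#\G_{j+1}\le\#\G_0+\#\G_j$. Therefore $\#\G_r=O(N)$.

Let $G_0\in\G_r$ consist of survivors. If it is part of a band, its parents lie in one $G_1\in\G_{r-1}$. We continue in this way until we reach a $G_k$ which is not part of a band, or until $k=r$.

On the union of the cells of a segment, or of a run at time $T$, define
$$\Xi_h(c)=cx_i-f_h(c)\tau_i-v_h(x_i,\tau_i)\qquad\mbox{for $c$ in the cell of }i .$$
The definitions agree at the common endpoint $c$ of two consecutive cells. Indeed, $u_h=c$ between the two waves while both live. After one is cancelled, $c$ is a state of the front of the other, by (W4), and (W2) applies. Thus $\Xi_h$ is uniformly Lipschitz, with slope $x_i-s_i\tau_i$ on the cell of $i$.

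Along a cancelled segment, $\tau_i$ is monotone and $|x_i-x_{i'}|\le C|\tau_i-\tau_{i'}|$. This is because each cancellation takes place between the two waves of the next pair.

Let $i$ be a born wave with parent $i'$, and write $\widetilde\Xi_h$ for the function of the segment of $i'$. The wave $i$ is free from the point $(x_{i'},\tau_{i'})$ on. By (W2), we may use this point to compute $\Xi_h$ on the cell of $i$. Since $f_h=\ell_i$ at $\psi_h(i)$, for $c$ inside that cell we get
\begin{equation}\label{eqDiscrete}
\begin{aligned}
\Xi_h(c)+(\psi_h(i)-c)\,\Xi_h'(c)&=\widetilde\Xi_h(\psi_h(i)),\\
\Xi_h'(c)+s_i\tau_{i'}=x_{i'}&=\widetilde\Xi_h'+s_{i'}\tau_{i'},
\end{aligned}
\end{equation}
where $\widetilde\Xi_h'$ is the slope on the cell of $i'$.

Let $R_l$ be the runs at time $T$. Let $I_l$ extend from the first wave of $R_l$ to the first wave of $R_{l+1}$, with the outermost intervals extended to infinity. On $I_l$, the function $v_h(\cdot,T)$ is convex or concave. The analogue of \eqref{eqLegendre}, with $K_l$ the union of the cells of $R_l$, expresses it through its supporting lines. If there are no survivors, $v_h(\cdot,T)$ is constant.

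Now let $h\to0$ along a sequence on which the numbers and types of all these intervals are constant, their endpoints and ranges of levels converge, and the functions $\Xi_h$ converge uniformly. By Helly's theorem, we may also assume that the terminal times converge as functions of the level, and that the terminal positions converge as Lipschitz functions of those times. Then, for all but countably many $c$, the terminal times and the slopes of $\Xi_h$ converge along any sequence of levels tending to $c$.

The blocks are the nondegenerate limit ranges of the intervals $G_0$, and $\Xi_j$ is the limit function for $G_j$. Let $j<k$, and let $c$ be interior to the limit range of $G_j$. By (W5), the levels $\psi_h$ stay away from $c$, on a fixed side. So the corresponding map $\psi_j\in\{\psi^+,\psi^-\}$ is defined at $c$. On its intervals of regularity, $\psi_h\to\psi_j$ locally uniformly, by transversality. Since $\psi_j'\neq0$ there, the values are interior to the limit range of $G_{j+1}$. In particular, $G_{j+1}$ is not an exceptional wave.

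On admissible intervals, \eqref{eqDiscrete} now gives \eqref{eqChain1} and \eqref{eqChain2}, where $t_j$ is the limit of the birth times in $G_j$. A parent is born before it is cancelled, so $t_{j+1}\le t_j$. Finally, if $k<r$, then $G_k$ is centered or straight. In the first case $\Xi_k$ is a polynomial. In the second case $\Xi_k'=y$. Either way it is elementary.
\end{proof}

\subsection{The size of the reflecting shocks}\label{secSize}
Remove the waves whose cells contain a knot. There are $O(M)$ of them, by the choice of the knots. The remaining indices form $O(M)$ intervals, which we call \emph{stretches}. The cells of a stretch lie between two consecutive knots, so the stretch has its own polynomial, Whitney intervals and special intervals.

Given $\delta>0$, cut the stretches further, so that the initial positions of each part lie in one interval of an optimal partition for $n(\phi,\delta)$. This gives $O(S(\delta))$ intervals, the \emph{$\delta$-stretches}.

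An interval of indices \emph{crosses} a compact interval $Q$ at time $t$ if it contains two waves, not cancelled before time $t$, whose cells lie on opposite sides of $Q$. It then crosses $Q$ at all earlier times. The next lemma rests on a version for areas of the length estimate of Marconi \cite{Marconi}.

\begin{lemma}\label{lemCross}
There is a constant $C_1$ such that, given $Q$ and $\delta$, for small $h$ no $\delta$-stretch contains $C_1$ disjoint intervals crossing $Q$ at times $t$ with $t\,\nu(Q)\ge C_1\delta$.
\end{lemma}

\begin{proof}
Otherwise, at the time $t=C_1\delta/\nu(Q)$ there are at least $C_1$ living waves in the $\delta$-stretch which lie alternately above and below $Q$. Let $i<k<j$ be three consecutive ones, with $k$ below $Q$. Let $\mu$ be the midpoint of $Q$ and put
$$\Delta=\int_{y_i}^{y_j}\big(\mu-u_h(x,0)\big)^+dx .$$
Take $c\notin h\Z$ in the lower half of $Q$. Let $k^-<k<k^+$ be the nearest waves living at time $t$ whose cells contain $c$. They lie between $i$ and $j$, the wave $k^-$ is decreasing and the wave $k^+$ is increasing.

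Let $w^-$, $w^0$ and $w^+$ be the values of $w_c$ along $k^-$, $k$ and $k^+$. At time $t$ we have $u_h<c$ between $k^-$ and $k^+$. Together with (W2), this gives
$$w^0(0)-\Delta\le w^+(0)\le w^+(t)\le w^0(t)\le w^-(t)\le w^-(0)\le w^0(0)+\Delta .$$
But $w^0(t)-w^0(0)$ equals $tf_h(c)$ plus an affine function of $c$. So $tf_h$ is within $\Delta$ of an affine function on the lower half of $Q$. By Lemma \ref{lemPoly}(a), $\Delta>2\delta$ if $C_1$ is large and $h$ is small.

Let $P\in\Pol^m$ approximate $\phi$ with $L^1$ error at most $\delta$ on the interval of the $\delta$-stretch. Then $P<\mu$ somewhere in $(y_i,y_j)$. Symmetrically, $P>\mu$ somewhere in $(y_i,y_j)$ if the middle wave is above $Q$. Using consecutive disjoint triples, we find more than $m$ sign changes of $P-\mu$ when $C_1$ is large, which is impossible.
\end{proof}

\begin{proof}[Proof of Claim \ref{claimSize}]
Let $J_l$ be the interval of indices from the first wave of $R_{l-r-1}$ to the last wave of $R_{l+r+1}$. If one of these runs does not exist, extend $J_l$ to that end of the list. Each $J_l$ meets $O(1)$ others.

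The survivors lying between a born wave and its parent were in the host. They have the same sign, so they belong to a single run at time $T$. Consequently $J_l$ contains the first $r$ ancestors of every wave of $R_l$.

Call $l$ plain if $J_l$ is contained in a stretch. Passing to a subsequence, this property and the corresponding pair of knots do not depend on $h$. All but $O(M)$ indices are plain, and their levels stay between those knots. It remains to prove \eqref{eqSize}. Write $\Sigma$ for its right-hand side, with constants to be enlarged. The argument uses finitely many intervals of levels, so we can fix one small $h$.

We start with a count at time $T$.
\begin{enumerate}
\item[($**$)] Consider a family of disjoint intervals of indices, each contained in a stretch and crossing at time $T$ a Whitney interval $W$ with $T\nu(W)\gtrsim\delta$. It has at most $\Sigma$ members.
\end{enumerate}
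To see this, sort them by the integer $k\ge0$ with $T\nu(W)\approx2^k\delta$. Note that $2^k\delta\lesssim1$, since $W$ lies between two consecutive knots. For a given $k$, only $O(S(2^k\delta/C))$ members fail to be contained in a $(2^k\delta/C)$-stretch. Each such stretch contains $O(1)$ members, by Lemmas \ref{lemPoly}(b) and \ref{lemCross}.

Let $l$ be plain with $\delta_l\ge\delta$. If the interior of $K_l$ contains a Whitney interval $W$ with $T\nu(W)\ge\delta/2$, then $R_l$ crosses $W$ at time $T$. These indices are counted by ($**$).

Otherwise $t_j\nu([c_j,c_{j+1}])\ge\delta/2$ at some point $c$ of a chain. We may choose $c$ in the interior of a Whitney interval, and so that the levels and birth times of the discrete ancestors converge. Suppose that $j\ge1$ and $\dist(c_j,Z)\approx|c_{j+1}-c_j|$. Then $|c_{j+1}-c_j|\lesssim|c_j-c_{j-1}|$. By Lemma \ref{lemPoly}(a) and $t_j\le t_{j-1}$, we can replace $j$ by $j-1$ at the cost of a constant factor. Repeating this and using Lemma \ref{lemPoly}(c), we reach one of two cases.

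\emph{Case 1.} The interior of $[c_j,c_{j+1}]$ contains a special interval $Q$ with $t_j\nu(Q)\gtrsim\delta$. The $j$-th ancestor and its parent show that $J_l$ crosses $Q$ at time $t_j/2$. There are $O(1)$ special intervals for each stretch. By Lemma \ref{lemCross}, this case occurs for $O(S(\delta/C))$ indices.

\emph{Case 2.} We have $j=0$, and the Whitney interval $W_l$ containing $c_0$ has length comparable to $|c_1-c_0|$. Its neighbor $Q_l$ in the direction of $c_1$ lies strictly between $c_0$ and $c_1$, because there is a point of $Z$ between them. So $J_l$ crosses $Q_l$ at time $t_0/2$, and $t_0\nu(Q_l)\approx t_0\nu(W_l)\gtrsim\delta$. Moreover, $R_l$ has a wave with cell inside $W_l$.

Keep a fixed proportion of the indices of Case 2, so that their intervals $J_l$ are disjoint. After discarding $O(S(\delta/C))$ of them, we can arrange the rest in groups of $5C_1$ consecutive ones, each group lying in one $(\delta/C)$-stretch. If all the intervals $W_l$ of a group were equal or adjacent to the first one, there would be at most five different $Q_l$. This contradicts Lemma \ref{lemCross}. Hence the interval of indices spanned by the group crosses a neighbor of its first $W_l$ at time $T$. By ($**$), the number of groups is at most $\Sigma$.
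\end{proof}

\subsection{Chains of reflections}\label{secChains}
The partition in the next lemma depends on the maps $\psi_j$ but not on the functions $\Xi_j$. For this reason its cost is added to the number of blocks, instead of multiplying it.

\begin{lemma}\label{lemChain}
Let $1\le k\le r$ and $\Lambda\ge1$. Let $U$ be admissible for $\psi_0,\dots,\psi_{k-1}$, and assume that $d_j\le|c_{j+1}-c_j|\le2d_j$ on $U$ for some numbers $d_j>0$. Then $U$ can be cut into $O(\Lambda^{1/r})$ intervals with the following property. Consider a chain of length $k$ and size $O(\Lambda\eps)$ on a subinterval of one of them. If $k=r$, or if $\Xi_k$ is within $C\eps$ of an elementary function, then $\Xi_0$ is within $C\eps$ of a tame function.
\end{lemma}

\begin{proof}
Since $\psi_j$ is decreasing, $c_j$ and $c_{j+1}$ move in opposite directions. So each of them has oscillation at most $d_j$ on $U$. Regard
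$$\beta_j=\frac{d_j}{c_{j+1}-c_j},\qquad\gamma_j=\frac{c_j}{d_j},\qquad\widetilde\gamma_j=\frac{c_{j+1}}{d_j}$$
as functions of $c_k$. They are tame and have oscillation at most $1$, and $|\beta_j|\le1$. By Lemma \ref{lemInverse} with $s=r$, we can cut $U$ into $O(\Lambda^{1/r})$ intervals on which every $\gamma_j$ has variation at most $\Lambda^{-1/r}$, and each of these functions differs from a polynomial in $c_k$ of degree at most $r+1$ by $O(\Lambda^{-1})$, both uniformly and in variation.

Take a chain as in the statement and a base point in its interval. For $j<k$, let $a_j$ be the affine function tangent to $\Xi_j$ at the corresponding value of $c_j$. Put $\delta=\Lambda\eps$ and
$$Y_j=\delta^{-1}(\Xi_j-a_j)(c_j),\qquad F_j=\delta^{-1}(\Xi_{j+1}-a_j)(c_{j+1}).$$
By \eqref{eqSecond}, $|\Xi_j''|\lesssim\delta/d_j^2$. By \eqref{eqChain1},
$$F_j-Y_j=\delta^{-1}(c_{j+1}-c_j)(\Xi_j'-a_j').$$
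Therefore $|Y_j|+|F_j|\lesssim1$ and, integrating from the base point,
\begin{equation}\label{eqVolterra}
Y_j=\int\beta_j\,(F_j-Y_j)\,d\gamma_j .
\end{equation}
If $j+1<k$, then $(a_{j+1}-a_j)(c_{j+1})$ vanishes at the base point by \eqref{eqChain1}, and $a_{j+1}-a_j$ has slope $O(\delta/d_j)$ by \eqref{eqChain2}. Hence
\begin{equation}\label{eqLink}
F_j=Y_{j+1}+\kappa_j\widetilde\gamma_j+\mbox{constant},\qquad|\kappa_j|\lesssim1 .
\end{equation}

If $k=r$, put $y=c_k$. Otherwise, let $y$ be the parameter of the elementary function, so that $c_k=P(y)$. Say that a function has \emph{order $s$} if it is within $C\Lambda^{-s/r}$ of a polynomial in $y$ of bounded degree.

If $F_j$ and $Y_j$ have order $s<r$, then $Y_j$ has order $s+1$. Indeed, replacing $F_j-Y_j$ by its polynomial in \eqref{eqVolterra} produces an error $O(\Lambda^{-s/r}\Lambda^{-1/r})$. Replacing $\beta_j$ and $\gamma_j$ by theirs produces an error $O(\Lambda^{-1})$. The resulting integral is a polynomial in $y$.

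We prove by induction on $s\le r$ that $Y_j$ has order $s$ whenever $j<k$ and $j\le r-s$. For $s=0$ this is the bound on $Y_j$. For the inductive step, let $j\le r-s-1$. We only need to know that $F_j$ has order $s$. If $j+1<k$, this follows from \eqref{eqLink}. If $j+1=k<r$, then $F_j$ has order $r$ by the hypothesis on $\Xi_k$. If $j+1=k=r$, then $s=0$, and $F_j$ is bounded.

Thus $Y_0$ has order $r$. So $\Xi_0=a_0+\delta Y_0$ is within $C\eps$ of $a_0$ plus a polynomial in $y$ of bounded degree, and $y$ is a tame function of $c_0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claimChains}]
On a block with $k=0$, the function $\Xi^l$ is elementary and there is nothing to prove. For the other blocks, it suffices to construct one partition for each of the $O(1)$ sequences $\psi_0,\dots,\psi_{k-1}$ and take the common refinement. Fix such a sequence. On an admissible interval, $|c_{j+1}-c_j|$ is monotone, and the oscillation of $c_j$ is at most $\sup|c_{j+1}-c_j|$.

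Suppose first that $l$ is not plain. Put $\Lambda=1/\eps$, so that every chain has size $O(\Lambda\eps)$. By Section \ref{secTangent}, after $O(M^{2r})$ cuts we need only consider admissible intervals. For $j=0,1,\dots$ in turn, separate the part where $|c_{j+1}-c_j|\le\eps$, and cut the rest according to the dyadic size of $|c_{j+1}-c_j|$.

On the separated part, $\Xi_j$ is within $C\eps$ of an affine function by \eqref{eqSecond}. There we truncate the chain at length $j$ and make no further dyadic cuts. If $j=0$ we are done with that part. On every other resulting interval we apply Lemma \ref{lemChain} to the chain, truncated or not. The number of intervals is
$$O\big(M^{2r}(\log2\Lambda)^r\Lambda^{1/r}\big)=O(M^{2r}\eps^{-2/r}).$$

Now let $l$ be plain and put $\Lambda=\delta_l/\eps$. Only one polynomial piece of $f$ is involved, so $O(1)$ cuts suffice to obtain admissible intervals. We may assume that $Z\ne\emptyset$, since otherwise there are no chains of positive length.

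By Lemma \ref{lemPoly}(b) and the definition of $\delta_l$, the interval $K_l$ meets $O(\log2\Lambda)$ Whitney intervals with $T\nu(W)>\eps$. Cut at their endpoints. Each component $Q$ of the rest of $K_l$ contains a point at distance $\gtrsim|Q|$ from $Z$. The Whitney interval $W$ of that point satisfies $Q\subset CW$ and $T\nu(W)\le\eps$. Hence $T\nu(Q)\lesssim\eps$. By \eqref{eqSecond}, $\Xi_0$ is within $C\eps$ of an affine function for any chain on a subinterval of $Q$.

On each of the selected Whitney intervals, $|c_1-c_0|$ takes $O(1)$ dyadic sizes $d_0$, by Lemma \ref{lemPoly}(c). We cut accordingly. Assume that $d_0,\dots,d_{j-1}$ have been fixed, where $1\le j<k$. Separate the part where $|c_{j+1}-c_j|\le d_{j-1}/\Lambda$. There $c_j$ has oscillation at most $d_{j-1}/\Lambda$, and
$$|\Xi_j''(c_j)|\le t_{j-1}|f''(c_j)|\le\delta_l/d_{j-1}^2 .$$
So $\Xi_j$ is within $\eps$ of an affine function, and we truncate the chain at length $j$.

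On the other part, Lemma \ref{lemPoly}(c) shows that $|c_{j+1}-c_j|$ is comparable either to the length of a special interval or to $\dist(c_j,Z)\le2d_{j-1}$. So it takes $O(\log2\Lambda)$ dyadic sizes $d_j$, and we cut again. At the end we apply Lemma \ref{lemChain}. The number of intervals is $O((\log2\Lambda)^r\Lambda^{1/r})=O(\Lambda^{2/r})$.
\end{proof}

\subsection{The Besov estimate}\label{secEnd}
We return to the original flux and datum.

\begin{proof}[Proof of Theorems \ref{theoBesov} and \ref{theoRates}]
Apply Theorem \ref{theoMain} with $\eps=2^{-j}$ for $j\ge0$. We get a function $g_j$ within $C2^{-j}$ of $v(\cdot,T)$ on $I$, with $N_j$ tame pieces. Adding an affine function on each piece, we may assume that $g_j$ interpolates $v(\cdot,T)$ at the endpoints. In particular, it is continuous. By \eqref{eqMain},
$$2^{-j\sigma}N_j\lesssim2^{-j(\sigma-3/r)}+\sum_{i=0}^j2^{-(j-i)(\sigma-2/r)}\,2^{-i\sigma}n(u_0,2^{-i}).$$
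Since $3/r<\sigma$, estimate \eqref{eqCounting} gives
\begin{equation}\label{eqNj}
\norm{\{2^{-j\sigma}N_j\}_{j\ge0}}_{\ell^{q/\sigma}}\lesssim1+\norm{u_0}_{\mathcal A^\alpha_q}^\sigma .
\end{equation}

Put $g_{-1}=0$ and $N_{-1}=0$. The difference $g_j-g_{j-1}$ is $O(2^{-j})$ and has at most $N_j+N_{j-1}$ tame pieces. Differentiating the telescoping series in the sense of distributions, we obtain
$$u(\cdot,T)=\sum_i\lambda_ia_i .$$
Here each $a_i$ has the form $\chi_Jg'$, with $g$ tame on $J$ and $|g|\le1$. The terms coming from $g_j-g_{j-1}$ have $\lambda_i=C2^{-j}$. By \eqref{eqLorentz} and \eqref{eqNj},
$$\norm{\lambda}_{\ell^{\sigma,q}}\lesssim1+\norm{u_0}_{\mathcal A^\alpha_q}.$$

Lemma \ref{lemInverse} with $s=m$ gives $\norm{a_i}_{L^1}\lesssim1$ and $E_N(a_i)\lesssim N^{-m-1}$. In particular the series converges in $L^1$, because $\sigma<1$. Choose $\alpha<\beta<m+1$ and put $\tau=1/(1+\beta)$. By \eqref{eqInterpolation}, the functions $a_i$ are uniformly bounded in $B^\beta_{\tau,\tau}(I)$. The $\tau$-th power of the quasinorm of that space is subadditive. So the linear map $\lambda\mapsto\sum_i\lambda_ia_i$ is bounded from $\ell^1$ to $L^1(I)$, and from $\ell^\tau$ to $B^\beta_{\tau,\tau}(I)$. By real interpolation and \eqref{eqInterpolation}, it is bounded from $\ell^{\sigma,q}$ to $\mathcal A^\alpha_q$. This proves Theorem \ref{theoRates}.

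Theorem \ref{theoBesov} follows by taking $q=\sigma$ and any $m>\alpha-1$, and using the first identity in \eqref{eqInterpolation}.
\end{proof}

\appendix
\section{Appendix}
Lemma \ref{lemInverse} plays the role of the inverse inequality for algebraic curves in \cite{DL90}. Cutting a semialgebraic function according to the signs of its derivatives is a device from Yomdin--Gromov parametrization (see \cite{Yom}).

\begin{proof}[Proof of Lemma \ref{lemInverse}]
After boundedly many cuts and an affine change of variable, we may assume that $g$ is smooth on $(0,2)$, and that $g^{(i)}$ has constant sign for $1\le i\le s+3$. This already gives the bound on $\norm{g'}_{L^1}$. By symmetry, it is enough to divide $(0,1]$. Put
$$\omega(x)=|g(2x)-g(x/4)|,\qquad 0<x\le1 .$$

The function $|g^{(s+2)}|$ is monotone. So its maximum on $[x/2,x]$ is a lower bound for it either on $[x/4,x/2]$ or on $[x,2x]$. Taking a finite difference of order $s+2$ there, we get
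$$|g^{(s+2)}|\le C_s\,\omega(x)\,x^{-s-2}\qquad\mbox{on }[x/2,x].$$
If we cut $[x/2,x]$ into $k$ equal parts, Taylor's formula bounds the $L^1$ distance from $g'$ to $\Pol^s$ on each part by $C_s\,\omega(x)k^{-s-2}$.

We claim that
\begin{equation}\label{eqScales}
\#\{j\ge0:a<\omega(2^{-j})\le2a\}\le C\qquad\mbox{for every }a>0 .
\end{equation}
The set $\{a<\omega\le2a\}$ has $O(1)$ components. If one of them contains $[x,Rx]$ with $R\ge2$, then the monotonicity of $g$ gives
$$a^{-1}|g(2Rx)-g(x/4)|\approx\log R .$$
The monotone tame functions, for a fixed bound in the definition, form a semialgebraic family. Hence the set of all pairs $\big(R,\,a^{-1}|g(2Rx)-g(x/4)|\big)$ arising in this way is a semialgebraic subset of the plane. If $R$ were unbounded on it, its upper boundary would be a semialgebraic function comparable to $\log R$ at infinity. This is impossible, since a positive semialgebraic function is asymptotic to a multiple of a power. So $R$ is uniformly bounded, and \eqref{eqScales} follows.

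For each $j$ with $\omega(2^{-j})>\eta$, cut $[2^{-j-1},2^{-j}]$ into $\lceil (C_s\,\omega(2^{-j})/\eta)^{1/(s+2)}\rceil$ equal parts. By \eqref{eqScales}, there are $O(\log(2/\eta))$ such indices, and they produce $O(\eta^{-1/(s+2)})$ intervals in total. The rest of $(0,1]$ has $O(\log(2/\eta))$ components, and the variation of $g$ on it is $O(\eta)$, again by \eqref{eqScales}. After $O(1)$ further cuts, $\norm{g'}_{L^1(J)}\le\eta$ on each of the remaining intervals $J$.
\end{proof}

\end{document}
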